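\documentclass{amsart}

\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=black]{hyperref}

\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dA}{\mathbb{A}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\dZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\title[Raynaud uniformization via Weil restriction]{Raynaud uniformization over higher rank valued fields: a proof by Weil restriction}
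\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaib and Werner proved that, after a finite separable extension, an abeloid variety over $\Spa(K,K^+)$ has a Raynaud uniformization, whatever the rank of the valuation ring $K^+$. We give a short deduction of their theorem from the classical rank one case. Every adic space over $\Spa(K,K^+)$ retracts continuously onto its fiber over $\Spa(K,K^\circ)$. As a result, every rigid space over $K$ has a Weil restriction to $\Spa(K,K^+)$, and Weil restriction preserves exact sequences. Applying it to the classical uniformization gives the theorem. The deduction needs no formal models, no compactification theorem and no comparison of extension groups.
\end{abstract}

\maketitle

\centerline{MSC(2020) 14G22, 14K15}

\section{Introduction}

This paper concerns the uniformization of abeloid varieties over $S=\Spa(K,K^+)$. Here $K$ is a complete, non-trivially valued non-Archimedean field, and $K^+\subseteq K^\circ$ is any valuation ring of $K$. We put $S^\circ=\Spa(K,K^\circ)$, and we call $Y^\circ=Y\times_S S^\circ$ the rank one fiber of an adic space $Y$ over $S$.

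For $K^+=K^\circ$ the theory is classical. Over a finite separable extension of $K$, an abeloid variety becomes the quotient of a group $E$ by a lattice, where $E$ is a torus extension of an abeloid variety with good reduction. This is due to Raynaud and Bosch--L\"utkebohmert \cite{BL} for abelian varieties, and to L\"utkebohmert \cite{Lut} in general; see Theorem~\ref{t:classical}. Starting from this result, Kaib and Werner proved the following \cite[Thms.\ 1 and 4.7]{KW}. We reprove it in Theorem~\ref{t:main}.

\begin{introtheorem}[Kaib--Werner]\label{t:intro1}
Let $A$ be an abeloid variety over $S$. After a finite separable extension of the affinoid field $(K,K^+)$, there are sequences of adic group spaces
\[
0\to T\to E\to B\to 0,\qquad 0\to M\to E\to A\to 0,
\]
exact on the analytic site, in which $T\cong\dG_{m,S}^r$, the subgroup $M\cong\underline{\dZ^r}$ is closed in $E$, and $B$ is an abeloid variety such that $B^\circ$ has good reduction. These data are unique and functorial in $A$, and they restrict over $S^\circ$ to the classical uniformization of $A^\circ$. The map $E\to A$ is the universal analytic covering.
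\end{introtheorem}

The problem is to extend $B^\circ$ and $E^\circ$ from $S^\circ$ to $S$. In \cite{KW}, the special fiber of a formal model of $B^\circ$ is spread out over $K^+/K^{\circ\circ}$, compactified by Nagata's theorem, flattened, and glued back to the formal model \cite[Props.\ 3.10, 3.12]{KW}. The group $E$ is then obtained from a comparison of extension groups \cite[Lem.\ 4.6]{KW}. Further lemmas show that smoothness and exactness can be detected on rank one fibers \cite[Lems.\ 3.8, 3.9]{KW}.

We replace these steps by one elementary construction, which applies to all rigid spaces.

\begin{introtheorem}\label{t:intro2}
For every adic space $X$ locally of finite type over $S^\circ$, the functor
\[
Y\longmapsto\Mor_{S^\circ}(Y^\circ,X)
\]
is represented by an adic space $\R X$ locally of finite type over $S$, and $(\R X)^\circ=X$. The functor $\R$ is fully faithful and preserves smooth spaces, proper spaces and short exact sequences of group spaces. If $Z$ is partially proper and locally of finite type over $S$, then $Z\cong\R(Z^\circ)$.
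\end{introtheorem}

The key point is that adjoining $K^\circ$ to the valuation ring of a point defines a \emph{continuous} retraction $\rho\colon Y\to Y^\circ$. Affine space is its own Weil restriction, since $Y$ and $Y^\circ$ have the same functions. Open subspaces are then extended by taking preimages under $\rho$, and closed subspaces by keeping their equations. Preimages under $\rho$ turn open covers into open covers, which gives both the gluing and the exactness. Theorem~\ref{t:intro1} follows by applying $\R$ to the uniformization of $A^\circ$.

As in \cite{KW}, the rank one theorem is taken as known. Beyond it and the basic theory of adic spaces, we use two standard facts on partial properness, recalled in Lemma~\ref{l:huber}. No result of \cite{KW} is used. The theorems of that paper on N\'eron models are not treated here.

Several ideas come from earlier work. Kaib and Werner observed that a partially proper space over $S$ is the pushforward of its rank one fiber \cite[Prop.\ 3.3]{KW}, which suggests the functor above. Our sets $\rho^{-1}(U)$ are their saturations $U^{\mathrm{sat}}$. They prove that saturation preserves covers by means of the constructible topology, and deduce that pushforward preserves epimorphisms of sheaves \cite[Lem.\ 3.6, Rem.\ 3.7]{KW}. What we add is the retraction, and the resulting representability of the pushforward without any properness assumption. Dropping this assumption is what makes the problem local. The proof of representability follows the usual pattern for Weil restrictions along finite morphisms; see \cite[\S 7.6]{BLR} for schemes and \cite{Ber,Wah} for rigid and adic spaces. Modifying the ring of integral elements in a functor of points is also how Scholze defines canonical compactifications \cite[\S 18]{Sch}. Finally, when $K^\circ=K^+[e^{-1}]$ for a single element $e$, partially proper spaces can be extended by Huber's universal compactification \cite[Thm.\ 5.1.5]{Hub96}, as noted in \cite[Rem.\ 3.4]{KW}. See \cite{Din,Sol} for recent work on that construction.

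Section~\ref{s:2} fixes the terminology and states the results that we quote. Section~\ref{s:3} constructs $\rho$ and $\R$ and proves Theorem~\ref{t:intro2}. Section~\ref{s:4} deduces Theorem~\ref{t:intro1}.

\section{Notation and background}\label{s:2}

\subsection{Affinoid fields and conventions}

An \emph{affinoid field} is a pair $(K,K^+)$ as in the introduction. An \emph{extension} of it is a morphism of affinoid fields $(K,K^+)\to(L,L^+)$ with $L^+\cap K=K^+$. The extension is finite separable if $L/K$ is. We write $K^{\circ\circ}$ for the maximal ideal of $K^\circ$, and consider the multiplicative set
\[
\Sigma:=K^+\setminus K^{\circ\circ}.
\]
It consists of units of $K^\circ$ and contains the inverse of every element of $K^\circ\setminus K^+$. Hence $K^\circ=\Sigma^{-1}K^+$.

\begin{convention}
As in \cite{KW}, adic spaces are locally of the form $\Spa(P,P^+)$ with $P$ a complete strongly Noetherian Tate ring. We abbreviate ``locally of topologically finite type'' to \emph{lft}. A \emph{rigid space} is an adic space that is lft over $S^\circ$. A sequence of group spaces $0\to G'\to G\to G''\to 0$ is \emph{exact} if it is exact as a sequence of sheaves on the analytic site. This means that $G'$ is the kernel of $G\to G''$, and that $G\to G''$ has sections over the members of an open cover of $G''$.
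\end{convention}

\subsection{Standard facts on adic spaces}\label{s:facts}

We refer to \cite{Hub94,Hub96}. Everything in this subsection applies in particular when $K^+=K^\circ$.

The spaces $\dA^n_S$ and $\dG_{m,S}$ represent $Y\mapsto\cO(Y)^n$ and $Y\mapsto\cO(Y)^\times$. The unit polydisc $\dB^n_S$ is the open subspace $\{|t_1|\le1,\dots,|t_n|\le 1\}$ of $\dA^n_S$. Its ring of functions is $K\langle t_1,\dots,t_n\rangle$.

A finite tuple $f$ of functions on an adic space $Z$ defines a closed subspace $V_Z(f)$. A morphism to $Z$ factors through $V_Z(f)$ if and only if it pulls $f$ back to zero. Closed immersions are the morphisms that have this form locally on the target. A space is lft over $S$ if and only if it is covered by open subspaces of the form $V_{\dB^n_S}(f)$.

An lft space $Z$ over $S$ is \emph{smooth} if $\Mor_S(Y,Z)\to\Mor_S(V_Y(I),Z)$ is surjective for every affinoid $Y$ over $S$ and every ideal $I\subseteq\cO(Y)$ with $I^2=0$ \cite[Def.\ 1.6.5]{Hub96}. It is \emph{partially proper} if it is separated and universally specializing, and \emph{proper} if it is also quasi-compact. For a morphism of affinoid fields $(K,K^+)\to(L,L^+)$ we put $Z(L,L^+):=\Mor_S(\Spa(L,L^+),Z)$.

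\begin{lemma}[{\cite[1.3.7--1.3.10 and 1.3.13]{Hub96}}]\label{l:huber}
Let $Z$ be quasi-separated and lft over $S$.
\begin{enumerate}
\item $Z$ is partially proper over $S$ if and only if $Z(L,L^+)\to Z(L,L^\circ)$ is bijective for every morphism of affinoid fields $(K,K^+)\to(L,L^+)$.
\item If $Z$ is partially proper over $S$, then every quasi-compact subset of $Z$ has quasi-compact closure.
\end{enumerate}
\end{lemma}

\subsection{Uniformization in rank one}

We use the terminology of \cite{KW}.

\begin{definition}
An \emph{abeloid variety} over $S$ is a smooth proper group space whose geometric fibers are connected. The geometric fibers are the base changes to $\Spa(C,C^+)$ with $C$ algebraically closed. An abeloid variety $B$ has \emph{generically good reduction} if $B^\circ$ has good reduction, that is, if $B^\circ$ is the generic fiber of a formal abelian scheme over $K^\circ$.
\end{definition}

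\begin{definition}
A \emph{uniformization cross} of an abeloid variety $A$ over $S$ is a pair of exact sequences of adic group spaces over $S$,
\[
0\to T\to E\to B\to 0,\qquad 0\to M\to E\to A\to 0.
\]
Here $T\cong\dG_{m,S}^r$ for some $r\ge0$, the group $B$ is an abeloid variety with generically good reduction, and $M$ is a \emph{full lattice}, meaning a closed subgroup of $E$ isomorphic to $\underline{\dZ^r}=\coprod_{\dZ^r}S$. A morphism of crosses is a compatible system of homomorphisms between their five terms.
\end{definition}

The classical theorem reads as follows. We state it for adic spaces, as in \cite[Thm.\ 2.5]{KW}. For the translation from Tate's rigid spaces see \cite[(1.1.11)]{Hub96} and, concerning properness, \cite{Tem}.

\begin{theorem}[{\cite[Cor.\ 6.3.4, Thm.\ 7.6.4]{Lut}}]\label{t:classical}
Consider abeloid varieties over $S^\circ$.
\begin{enumerate}
\item Each of them has a uniformization cross after a finite separable extension of $K$.
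\item The middle term $E$ of a uniformization cross is connected, and $H^1(E_{\mathrm{an}},\dZ)=0$.
\item If $A_1$ and $A_2$ are equipped with uniformization crosses, then each homomorphism $A_1\to A_2$ is part of exactly one morphism of crosses.
\end{enumerate}
\end{theorem}

\section{\texorpdfstring{From rigid spaces to spaces over $\Spa(K,K^+)$}{From rigid spaces to spaces over Spa(K,K+)}}\label{s:3}

\subsection{Retracting onto the rank one fiber}

Let $Y=\Spa(P,P^+)$ be affinoid over $S$. The ring $P^+[K^\circ]=\Sigma^{-1}P^+$ is open and contained in $P^\circ$. It is integrally closed in $P$, because integral closure commutes with localization. The universal property of $\Spa$ therefore gives
\[
Y^\circ=\Spa(P,\Sigma^{-1}P^+).
\]
So for any adic space $Y$ over $S$, the topological space of $Y^\circ$ is the subspace of $Y$ on which $|a|\le1$ for all $a\in K^\circ$. We have $Y^\circ=Y$ if $Y$ lies over $S^\circ$. Restriction of functions is an isomorphism
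\begin{equation}\label{eq:functions}
\cO(Y)=\cO(Y^\circ).
\end{equation}
For affinoid $Y$ both sides are $P$, and the general case follows from the sheaf property.

\begin{lemma}\label{l:retraction}
For every adic space $Y$ over $S$ there is a continuous retraction of topological spaces $\rho=\rho_Y\colon Y\to Y^\circ$, natural in $Y$, such that $\rho(y)$ is a generalization of $y$ for all $y\in Y$.

In particular, $Y^\circ$ is dense in $Y$. If $U\subseteq Y^\circ$ is open, then $\rho^{-1}(U)$ is an open subspace of $Y$ with rank one fiber $U$, and a morphism $h\colon Y'\to Y$ factors through $\rho^{-1}(U)$ if and only if $h^\circ$ factors through $U$.
\end{lemma}

\begin{proof}
Let $(\kappa,\kappa^+)$ be the completed residue field at $y$. The valuation ring $\Sigma^{-1}\kappa^+=\kappa^+[K^\circ]$ lies between $\kappa^+$ and $\kappa^\circ$, so it defines a point of $\Spa(\kappa,\kappa^+)$. Let $\rho(y)$ be the image of this point in $Y$. It is a generalization of $y$, it lies in $Y^\circ$, and it equals $y$ if $y\in Y^\circ$.

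Let $W$ be an affinoid neighborhood of $y$. Then $\rho(y)\in W^\circ$. By the definition of $\Sigma^{-1}\kappa^+$, for $f,g\in\cO(W)$ we have
\begin{equation}\label{eq:rho}
|f(\rho(y))|\le|g(\rho(y))|\ne0
\quad\Longleftrightarrow\quad
|(sf)(y)|\le|g(y)|\ne0\ \text{ for some } s\in\Sigma.
\end{equation}
The sets $\{|f|\le|g|\ne0\}$ generate the topology of $W^\circ$, and by \eqref{eq:rho} their preimages in $W$ are unions of open sets. Hence $\rho$ is continuous. A point of $W^\circ$ is determined by which of these sets contain it, so \eqref{eq:rho} also shows that $\rho_Y\circ h=h^\circ\circ\rho_{Y'}$ for every morphism $h\colon Y'\to Y$.

The last assertion follows from this identity and the surjectivity of $\rho_{Y'}$.
\end{proof}

\subsection{Constructing the Weil restriction}

\begin{proposition}\label{p:weil}
Let $X$ be a rigid space. There is an lft space $\R X$ over $S$ with a bijection
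\[
\Mor_S(Y,\R X)=\Mor_{S^\circ}(Y^\circ,X),
\]
natural in the adic space $Y$ over $S$. Moreover:
\begin{enumerate}
\item The universal morphism $(\R X)^\circ\to X$ is an isomorphism. Under this identification the bijection is $g\mapsto g^\circ$.
\item For $U\subseteq X$ open, $\R U$ is the open subspace $\rho^{-1}(U)$ of $\R X$.
\item For a finite tuple $f$ in $\cO(X)=\cO(\R X)$, we have $\R(V_X(f))=V_{\R X}(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\R X$ exists for a given $X$. Testing on spaces $Y$ over $S^\circ$, for which $Y^\circ=Y$, gives (1). Lemma~\ref{l:retraction} then says that $\rho^{-1}(U)$ has the universal property of $\R U$. By \eqref{eq:functions}, a morphism $g\colon Y\to\R X$ pulls $f$ back to zero if and only if $g^\circ$ does, so $V_{\R X}(f)$ has the universal property of $\R(V_X(f))$. Thus the Weil restrictions in (2) and (3) exist and are as stated.

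By \eqref{eq:functions}, we have $\R\dA^n_{S^\circ}=\dA^n_S$. Applying (2) and then (3), we see that the Weil restriction exists for $\dB^n_{S^\circ}$ and for its closed subspaces. Hence every rigid space $X$ has an open cover $(X_i)$ such that all $\R X_i$ exist.

Put $X_{ij}=X_i\cap X_j$. By (2), $\R X_{ij}$ is an open subspace of both $\R X_i$ and $\R X_j$, and inside $\R X_i$ we have $\R X_{ij}\cap\R X_{ik}=\R(X_{ij}\cap X_{ik})$. The cocycle condition follows from the universal property. So the $\R X_i$ glue to an lft space $Z$ with $Z^\circ=X$. We have $\rho_Z^{-1}(X_i)=\R X_i$, since both sides meet each $\R X_j$ in $\R X_{ij}$.

Let $h\colon Y^\circ\to X$ be a morphism. The open sets $Y_i:=\rho_Y^{-1}(h^{-1}(X_i))$ cover $Y$, and $Y_i^\circ=h^{-1}(X_i)$. Thus $h$ determines morphisms $g_i\colon Y_i\to\R X_i$. On $Y_i\cap Y_j$, both $g_i$ and $g_j$ equal the morphism to $\R X_{ij}$ determined by $h$. Hence they glue to a morphism $g\colon Y\to Z$ with $g^\circ=h$. By Lemma~\ref{l:retraction}, any morphism with rank one fiber $h$ maps $Y_i$ into $\rho_Z^{-1}(X_i)=\R X_i$, and so agrees there with $g_i$. Therefore $g$ is unique, and $Z=\R X$.
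\end{proof}

\begin{example}
By \eqref{eq:rho}, the Weil restriction of the unit disc is the union of discs
\[
\R\dB^1_{S^\circ}=\bigcup_{s\in\Sigma}\{|st|\le1\}\subseteq\dA^1_S.
\]
\end{example}

\begin{corollary}\label{c:formal}
The functor $\R$ has the following properties.
\begin{enumerate}
\item It is fully faithful and commutes with fiber products and disjoint unions. It sends $S^\circ$ to $S$ and $\dG_{m,S^\circ}$ to $\dG_{m,S}$. In particular, it preserves group spaces, split tori and constant groups.
\item It preserves closed immersions, separated spaces and smooth spaces.
\item It preserves short exact sequences of group spaces.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Full faithfulness follows from Proposition~\ref{p:weil}(1), and the claim on disjoint unions from Proposition~\ref{p:weil}(2). The rest follows from the universal property and \eqref{eq:functions}.

(2) Closed immersions are preserved by parts (2) and (3) of Proposition~\ref{p:weil}. Applying this to the diagonal shows that separatedness is preserved. Now let $X$ be smooth, let $Y$ be affinoid over $S$, and let $I\subseteq\cO(Y)$ be an ideal with $I^2=0$. Then $Y^\circ$ is affinoid and $V_Y(I)^\circ=V_{Y^\circ}(I)$. So $\Mor_S(Y,\R X)\to\Mor_S(V_Y(I),\R X)$ is the map
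\[
\Mor_{S^\circ}(Y^\circ,X)\longrightarrow\Mor_{S^\circ}(V_{Y^\circ}(I),X),
\]
which is surjective.

(3) Kernels are preserved by (1). Suppose that $G\to G''$ has sections $\sigma_i\colon U_i\to G$ over an open cover $(U_i)$ of $G''$. Then the $\R\sigma_i$ are sections of $\R G\to\R G''$ over the open sets $\R U_i=\rho^{-1}(U_i)$, which cover $\R G''$.
\end{proof}

\subsection{Partially proper spaces}

For an lft space $Z$ over $S$, let $\eta_Z\colon Z\to\R(Z^\circ)$ be the morphism whose rank one fiber is the identity. It is natural in $Z$, and it is a homomorphism if $Z$ is a group space. It is an isomorphism if $Z$ is of the form $\R X$. The next result completes the proof of Theorem~\ref{t:intro2}.

\begin{proposition}\label{p:proper}
Let $X$ be a rigid space and let $Z$ be an lft space over $S$.
\begin{enumerate}
\item If $X$ is partially proper (resp.\ proper) over $S^\circ$, then $\R X$ is so over $S$.
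\item If $Z$ is partially proper over $S$, then $\eta_Z$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(K,K^+)\to(L,L^+)$ be any morphism of affinoid fields. The rank one fiber of $\Spa(L,L^+)$ is $\Spa(L,\Sigma^{-1}L^+)$.

(1) The space $\R X$ is lft and separated. Lemma~\ref{l:huber}(1) for $X$ gives
\[
(\R X)(L,L^+)=X(L,\Sigma^{-1}L^+)=X(L,L^\circ)=(\R X)(L,L^\circ).
\]
By the same criterion, $\R X$ is partially proper. If $X$ is quasi-compact, then so is its closure in $\R X$, by Lemma~\ref{l:huber}(2). This closure is all of $\R X$ by Lemma~\ref{l:retraction}.

(2) We first check that $\eta_Z$ is a local isomorphism. Let $W=V_{\dB^n_S}(f)$ be an open subspace of $Z$. By Proposition~\ref{p:weil}, $\R(W^\circ)$ is open in $\R(Z^\circ)$, and it is the zero locus of the same tuple $f$ in $\rho^{-1}(\dB^n_{S^\circ})\subseteq\dA^n_S$. The space $\rho^{-1}(\dB^n_{S^\circ})$ contains $\dB^n_S$ as an open subspace. So $W$ is an open subspace of $\R(W^\circ)$. The inclusion is $\eta_W$, since its rank one fiber is the identity.

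On $(L,L^+)$-points, $\eta_Z$ is the restriction map $Z(L,L^+)\to Z(L,\Sigma^{-1}L^+)$. This map is bijective, because both sides map bijectively to $Z(L,L^\circ)$ by Lemma~\ref{l:huber}(1). Now take for $(L,L^+)$ the completed residue field at a point $z\in\R(Z^\circ)$. As $\eta_Z$ is a local isomorphism, the points of $Z$ over $z$ correspond to the lifts of $\Spa(L,L^+)\to\R(Z^\circ)$ to $Z$. There is exactly one such lift. Thus $\eta_Z$ is a bijective local isomorphism, and hence an isomorphism.
\end{proof}

\section{\texorpdfstring{Uniformization over $\Spa(K,K^+)$}{Uniformization over Spa(K,K+)}}\label{s:4}

We now apply $\R$ to Theorem~\ref{t:classical}.

\begin{lemma}\label{l:abeloid}
If $B_0$ is an abeloid variety over $S^\circ$, then $\R B_0$ is an abeloid variety over $S$.
\end{lemma}

\begin{proof}
By Corollary~\ref{c:formal} and Proposition~\ref{p:proper}(1), $\R B_0$ is a smooth proper group space. Consider its geometric fiber over $\Spa(C,C^+)$. By Lemma~\ref{l:retraction} for the affinoid field $(C,C^+)$, the connected space $B_0\times_{S^\circ}\Spa(C,C^\circ)$ is dense in this fiber. So the fiber is connected.
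\end{proof}

\begin{theorem}\label{t:main}
Let $A$ be an abeloid variety over $S$. After a finite separable extension of $(K,K^+)$, it has a uniformization cross
\[
0\to T\to E\to B\to 0,\qquad 0\to M\to E\to A\to 0.
\]
In particular, $A\cong E/M$ on the analytic site. Moreover, the following hold over any affinoid field.
\begin{enumerate}
\item $A$ has a uniformization cross if and only if $A^\circ$ has one. The two crosses are obtained from each other by the functors $(-)^\circ$ and $\R$.
\item A homomorphism between abeloid varieties equipped with uniformization crosses is part of exactly one morphism of crosses. In particular, any two crosses of $A$ are related by a unique isomorphism that is the identity on $A$.
\item The map $E\to A$ of a cross is the universal analytic covering of $A$. That is, $E$ is connected, $H^1(E_{\mathrm{an}},\dZ)=0$, and every pointed morphism $Y\to A$ from a connected adic space with $H^1(Y_{\mathrm{an}},\dZ)=0$ has a unique pointed lift $Y\to E$.
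\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $A^\circ$ has a cross, with terms $T_0$, $E_0$, $B_0$, $M_0$ and torus rank $r$. By Proposition~\ref{p:proper}(2), we may identify $\R(A^\circ)$ with $A$. By Corollary~\ref{c:formal}, we obtain exact sequences
\[
0\to\R T_0\to\R E_0\to\R B_0\to0,\qquad 0\to\R M_0\to\R E_0\to A\to0,
\]
where $\R T_0\cong\dG_{m,S}^r$, and $\R M_0\cong\underline{\dZ^r}$ is closed in $\R E_0$. The group $\R B_0$ is an abeloid variety by Lemma~\ref{l:abeloid}, and its rank one fiber $B_0$ has good reduction. So this is a cross of $A$, and its rank one fiber is the given cross.

Conversely, a cross of $A$ gives a cross of $A^\circ$ by base change. Its middle term $E$ is lft, being locally isomorphic to $A$. The morphisms $\eta$ therefore map the given cross to the Weil restriction of its rank one fiber. They are isomorphisms on $T$ and $M$ by Corollary~\ref{c:formal}(1), and on $A$ and $B$ by Proposition~\ref{p:proper}(2). By the five lemma, $\eta_E$ is an isomorphism too.

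We can now prove existence. By Theorem~\ref{t:classical}(1), $A^\circ$ acquires a cross over a finite separable extension $K'/K$. Choose a valuation ring $K'^+$ of $K'$ with $K'^+\cap K=K^+$. Then $\Sigma^{-1}K'^+$ is a valuation ring of $K'$ that meets $K$ in $K^\circ$. Since $K$ is complete, it equals $K'^\circ$. Hence $K'^+\subseteq K'^\circ$, so $(K',K'^+)$ is a finite separable extension of $(K,K^+)$. Now apply (1) over $(K',K'^+)$.

(2) Let $\varphi$ be the given homomorphism. By (1) and the full faithfulness of $\R$, the morphisms of crosses extending $\varphi$ correspond bijectively to the morphisms of their rank one fibers extending $\varphi^\circ$. By Theorem~\ref{t:classical}(3), there is exactly one of these.

(3) Let $j\colon E^\circ\to E$ be the inclusion, and let $W\subseteq E$ be open. A locally constant function on $W$ takes the same value at $y$ and at its generalization $\rho(y)$. So restriction to $W^\circ$ is a bijection on locally constant functions, with inverse given by composition with $\rho$. Thus $j_*\dZ=\dZ$. By Theorem~\ref{t:classical}(2), it follows that $E$ is connected, and the Leray spectral sequence gives
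\[
H^1(E_{\mathrm{an}},\dZ)=H^1(E_{\mathrm{an}},j_*\dZ)\hookrightarrow H^1(E^\circ_{\mathrm{an}},\dZ)=0.
\]
Finally, let $Y\to A$ be as in the statement. The $\dZ^r$-torsor $Y\times_AE\to Y$ is trivial, since $H^1(Y_{\mathrm{an}},\dZ^r)=0$. As $Y$ is connected, $\dZ^r$ acts simply transitively on its sections. Exactly one of them sends the base point of $Y$ to the origin of $E$.
\end{proof}

\end{document}
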